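\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gc}{\operatorname{gc}}
\newcommand{\hgc}{\widehat{\operatorname{gc}}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Normalized subalgebras of $\gc_N$ and idempotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
De Sole and Kac classified the infinite rank subalgebras of the Lie
conformal algebra $\gc_N$ that are irreducible on $\C[\partial]^N$ and
stable under the $\operatorname{sl}_2$ of a scalar Virasoro element.
We give a short proof of their theorem, for all $N$ at once.
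It rests on a symmetry of Jacobi polynomials and on the observation that
one non zero idempotent matrix in such a subalgebra determines nearly all
of it. Beyond elementary linear algebra, only Burnside's theorem is used.
\end{abstract}

\section{Introduction: definitions and method}

Every representation of a Lie conformal algebra on a free
$\C[\partial]$--module of rank $N$ is a homomorphism to one universal
object, the general Lie conformal algebra $\gc_N$ \cite{K}. This makes the
irreducible subalgebras of $\gc_N$ basic objects of the theory. The purpose
of this paper is to give a simple proof of the classification, due to
De Sole and Kac \cite{DSK}, of those among them that have infinite rank and
are normalized in the sense explained below.

We write $M=\Mat_N\C$, $I$ for the identity matrix,
$\Z_+=\{0,1,2,\dots\}$ and $[A,B]_\pm=AB\pm BA$.
Recall that $\gc_N$ is the $\C[\partial]$--module $M[\partial,x]$ with the
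$\lambda$--bracket
\begin{equation}\label{xbracket}
[f\,{}_\lambda\,g]=f(-\lambda,\lambda+\partial+x)\,g(\lambda+\partial,x)
-g(\lambda+\partial,x-\lambda)\,f(-\lambda,x)\,,
\end{equation}
and that it acts on $\C[\partial]^N$ by
\begin{equation}\label{xaction}
f_\lambda w=f(-\lambda,\lambda+\partial)\,w(\lambda+\partial)\,.
\end{equation}
The $k$--th products are defined by
$[f\,{}_\lambda\,g]=\sum_k\frac{\lambda^k}{k!}f_{(k)}g$.
A \emph{subalgebra} is a $\C[\partial]$--submodule $R$ closed under these
products, and its \emph{rank} is its rank over $\C[\partial]$. It acts
\emph{irreducibly} if $0$ and $\C[\partial]^N$ are the only
$\C[\partial]$--submodules $U$ with $R_\lambda U\subset U[\lambda]$.

For $\sigma\in\C$ consider the Virasoro element
\begin{equation}\label{vir}
L=\Big(x+\frac{1-\sigma}{2}\,\partial\Big)I\,.
\end{equation}
The operators $L_{(0)},L_{(1)},L_{(2)}$ span a copy of
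$\operatorname{sl}_2$, and a subalgebra stable under them is called
\emph{normalized} with respect to $L$. The \emph{reduced space} $\hgc_N$ is
the kernel of $L_{(2)}$, that is, the span of the quasi--primary elements.
We will see that $\gc_N=\hgc_N\oplus\partial\gc_N$. Let $\pi$ be the
projection onto the first summand. Following Yamamoto \cite{Y}, one gives
$\hgc_N$ the products $f_{<k>}g=\pi(f_{(k)}g)$, and a \emph{subalgebra} of
$\hgc_N$ is a subspace closed under all of them.

The irreducible subalgebras of $\gc_N$ of finite rank were determined by
D'Andrea and Kac \cite{DAK}. For infinite rank, Boyallian, Kac and Liberati
\cite{BKL} proposed a conjectural list, and the associative analogue of the
problem was solved by Kolesnikov \cite{Ko}. The main theorem of \cite{DSK},
which is Theorem \ref{main} below, settles the normalized case. We know of
no earlier proof of it other than the original one. That proof treats
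$N=1$ first, and for general $N$ it relies on the Cartan--Jacobson theorem,
the structure theory of associative algebras, two arguments that locate the
identity matrix in a prescribed degree, and explicit formulas for the third
and fourth reduced products. None of this is needed here.

As in \cite{DSK}, we encode a normalized subalgebra by a sequence of
subspaces $V_n\subset M$. Three observations then shorten the argument.
\begin{enumerate}
\item Burnside's theorem shows at once that every tail of the sequence
spans $M$ (Lemma \ref{tail}).
\item A single non zero idempotent in $V_0$ forces $V_n=M$, except
possibly for $n<|\sigma|$ when $\sigma$ is an integer (Lemma \ref{idem}).
If $\sigma\notin\Z$, the powers of one matrix supply such an idempotent.
\item If $\sigma\in\Z$, then in degrees $\geq|\sigma|$ the reduced products
are non zero multiples of commutators and anticommutators. In \cite{DSK}
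this is deduced from the classification. We read it off from a formula for
Jacobi polynomials (Lemma \ref{factor}) and use it as an input.
\end{enumerate}

Several other ingredients come from \cite{DSK}: the relations
\eqref{r0} and \eqref{r1}, the positivity of the structure constants, the
appearance of a left ideal and of an antiinvolution in Proposition
\ref{integer}, the idea of extracting an idempotent from the powers of a
matrix, and the leading coefficient argument for irreducibility. The
subalgebras of Lemma \ref{exist}, and the use of $x$ and $x+\partial$ side
by side, are found in \cite{BKL}. We prove everything we need from these
papers.

Section 2 describes the reduced space and its products. The classification
is carried out in Section 3.

\section{The reduced space and its products}

\subsection{A basis of $\hgc_N$}

From now on we write elements of $\gc_N$ as polynomials in
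$$
u=x+\partial\,,\qquad v=x\,,\qquad\text{so that}\quad \partial=u-v\,.
$$
In these variables \eqref{xbracket} and \eqref{xaction} read
\begin{align}
[f\,{}_\lambda\,g]&=f(u,u+\lambda)\,g(u+\lambda,v)
-g(u,v-\lambda)\,f(v-\lambda,v)\,,\label{bracket}\\
f_\lambda w&=f(\partial,\partial+\lambda)\,w(\partial+\lambda)\,.
\label{action}
\end{align}
In particular
$$
[L\,{}_\lambda\,g]=\big(u+\tfrac{1+\sigma}{2}\lambda\big)g(u+\lambda,v)
-\big(v-\tfrac{1-\sigma}{2}\lambda\big)g(u,v-\lambda)\,.
$$
Expanding in $\lambda$, and writing $D_u,D_v$ for the partial derivatives,
we find
\begin{gather*}
L_{(0)}=\partial\,,\qquad L_{(1)}=1+uD_u+vD_v\,,\\
L_{(2)}=uD_u^2+(1+\sigma)D_u-vD_v^2-(1-\sigma)D_v\,.
\end{gather*}
For $n\in\Z_+$ define
\begin{equation}\label{Q}
Q_n(u,v)=\binom{2n}{n}^{-1}\sum_{i=0}^n
\binom{n-\sigma}{i}\binom{n+\sigma}{n-i}\,u^iv^{n-i}\,.
\end{equation}
The coefficients $q_i$ of $u^iv^{n-i}$ satisfy
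$(i+1)(i+1+\sigma)q_{i+1}=(n-i)(n-i-\sigma)q_i$, which says that
$L_{(2)}Q_n=0$. Vandermonde's identity gives $Q_n(1,1)=1$ and, for
$n\geq1$,
\begin{equation}\label{deriv}
D_uQ_n(1,1)=\frac{n-\sigma}{2}\,,\qquad
D_vQ_n(1,1)=\frac{n+\sigma}{2}\,.
\end{equation}

\begin{lemma}\label{basis}
{\bf (i)} The $Q_n$ form a basis of $\C[u,v]$ over $\C[\partial]$, and
$\hgc_N=\bigoplus_nQ_nM$. If $f(t,t)=\sum_nt^nA_n$, then
$\pi(f)=\sum_nQ_nA_n$.

\noindent
{\bf (ii)} A subspace $R\subset\gc_N$ is stable under
$L_{(0)},L_{(1)},L_{(2)}$ if and only if
\begin{equation}\label{R}
R=\bigoplus_{n\geq0}\C[\partial]\,Q_nV_n
\end{equation}
for some subspaces $V_n\subset M$.
\end{lemma}

\begin{proof}
Since $Q_n$ is homogeneous and congruent to $v^n$ modulo $\partial$, the
passage from the basis $\{v^n\}$ to $\{Q_n\}$ is unitriangular. From
$[L_{(2)},\partial]=2L_{(1)}$ we get by induction
\begin{equation}\label{lower}
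L_{(2)}\,\partial^jQ_n=j(2n+j+1)\,\partial^{j-1}Q_n\,.
\end{equation}
This proves (i) and the ``if'' part of (ii). The operators $L_{(1)}$ and
$\partial L_{(2)}$ act on $\partial^jQ_nM$ as the scalars $n+j+1$ and
$j(2n+j+1)$. These two scalars determine $n$ and $j$, because the second
one increases strictly with $j$ when $n+j$ is fixed. So a stable subspace
is spanned by elements of the form $\partial^jQ_nA$. By \eqref{lower} it
contains $Q_nA$ whenever it contains $\partial^jQ_nA$.
\end{proof}

\subsection{Jacobi polynomials}

Formula \eqref{Q} is the homogeneous form of a classical expression
\cite[(4.3.2)]{Sz} for Jacobi polynomials:
$$
\binom{2n}{n}Q_n(u,v)=(u-v)^n\,
P_n^{(-\sigma,\sigma)}\Big(\frac{u+v}{u-v}\Big)\,.
$$
Thus $Q_n$ is the polynomial called $Q_n^{(\sigma)}$ in \cite{DSK}. We need
just one special property of these polynomials. It is also classical
(cf.\ \cite[(4.22.2)]{Sz}), and it can be seen directly in \eqref{Q}.

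\begin{lemma}\label{factor}
Let $\sigma=S\in\Z_+$ and $n\geq S$. Then $Q_n=v^SG_n$, where $G_n(u,v)$ is
homogeneous of degree $n-S$, is symmetric in $u$ and $v$, and has all its
$n-S+1$ coefficients positive.
\end{lemma}

\begin{proof}
The terms of \eqref{Q} with $i>n-S$ vanish. The remaining ones give
$$
G_n=\binom{2n}{n}^{-1}\sum_{i+j=n-S}
\frac{(n-S)!\,(n+S)!}{i!\,j!\,(S+i)!\,(S+j)!}\;u^iv^j\,.\qedhere
$$
\end{proof}

\subsection{Products}

Define numbers $c_{m,n,k}$ by
\begin{equation}\label{c}
Q_m(1,1+\lambda)\,Q_n(1+\lambda,1)=\sum_{k=0}^{m+n}c_{m,n,k}\,\lambda^k\,.
\end{equation}
Putting $u=v=t$ in \eqref{bracket} and using Lemma \ref{basis}(i), we
obtain
$$
(Q_mA)_{<k>}(Q_nB)=k!\,Q_{m+n-k}\,
\big(c_{m,n,k}AB-(-1)^kc_{n,m,k}BA\big)
$$
for $0\leq k\leq m+n$, and zero for larger $k$. Hence
$\bigoplus_nQ_nV_n$ is a subalgebra of $\hgc_N$ exactly when
\begin{equation}\label{closed}
c_{m,n,k}AB-(-1)^kc_{n,m,k}BA\in V_{m+n-k}
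\qquad(A\in V_m,\ B\in V_n,\ 0\leq k\leq m+n)\,.
\end{equation}
This condition holds whenever \eqref{R} is a subalgebra of $\gc_N$, since
$\pi(R)=\bigoplus_nQ_nV_n\subset R$.

We call a sequence $\{V_n\}_{n\geq0}$ of subspaces of $M$
\emph{admissible} if it satisfies \eqref{closed}, infinitely many $V_n$ are
non zero, and $V=\sum_nV_n$ acts irreducibly on $\C^N$.

\begin{remark}\label{transpose}
Changing the sign of $\sigma$ interchanges $u$ and $v$ in \eqref{Q}, and so
it interchanges $c_{m,n,k}$ and $c_{n,m,k}$. Therefore a sequence is
admissible for $\sigma$ if and only if the sequence of transposed subspaces
is admissible for $-\sigma$.
\end{remark}

The next lemma lists all the cases of \eqref{closed} that we will use. Put
$$
p_n(\sigma)=\binom{n+\sigma}{n}=\prod_{i=1}^n\frac{i+\sigma}{i}\,,
\qquad \eps_n=(-1)^{n+1}\,,
$$
and identify the signs $\pm$ with the numbers $\pm1$.

\begin{lemma}\label{relations}
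Suppose that \eqref{closed} holds, and let $A\in V_m$, $B\in V_n$. Then
\begin{gather}
[A,B]_-\in V_{m+n}\,,\label{r0}\\
[A,B]_+\in V_{m+n-1}\qquad\text{if } m,n\geq1\,,\label{r1}\\
(n-\sigma)AB+(n+\sigma)BA\in V_{n-1}\qquad\text{if } m=0,\ n\geq1\,,
\label{r2}\\
p_m(\sigma)p_n(-\sigma)AB-(-1)^{m+n}p_m(-\sigma)p_n(\sigma)BA\in V_0\,.
\label{r3}
\end{gather}
If $\sigma=S\in\Z_+$, then also
\begin{equation}\label{r4}
[A,B]_{\eps_m\eps_n\eps_l}\in V_l\qquad
\text{if } m,n\geq S \text{ and } S\leq l\leq m+n\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $c_{m,n,0}=1$, which gives \eqref{r0}. By \eqref{deriv},
$c_{m,n,1}=\frac{m+n}2$, $c_{0,n,1}=\frac{n-\sigma}2$ and
$c_{n,0,1}=\frac{n+\sigma}2$ for $m,n\geq1$, which gives \eqref{r1} and
\eqref{r2}. Relation \eqref{r3} is the case $k=m+n$, where
$$
c_{m,n,m+n}=Q_m(0,1)\,Q_n(1,0)
=\frac{p_m(\sigma)\,p_n(-\sigma)}{\binom{2m}{m}\binom{2n}{n}}\,.
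$$
Finally, if $\sigma=S$ and $m,n\geq S$, then by Lemma \ref{factor} the left
side of \eqref{c} is $(1+\lambda)^SG_m(1,1+\lambda)\,G_n(1,1+\lambda)$.
This polynomial is symmetric in $m$ and $n$, it has degree $m+n-S$, and all
its coefficients are positive. So $c_{m,n,k}=c_{n,m,k}>0$ for
$0\leq k\leq m+n-S$, and \eqref{r4} is the case $k=m+n-l$.
\end{proof}

\section{Classification}

In Subsections 3.1--3.3 we fix an admissible sequence $\{V_n\}$. In view of
Remark \ref{transpose}, we assume there that $\sigma$ is not a negative
integer.

\subsection{Two preliminary lemmas}

Recall Burnside's theorem: a unital subalgebra of $M$ that acts irreducibly
on $\C^N$ is equal to $M$. Recall also that $M$ is simple, and that every
left ideal of $M$ has the form $Me$ with $e^2=e$.

\begin{lemma}\label{tail}
For every $i\geq0$ we have $\sum_{n\geq i}V_n=M$.
\end{lemma}

\begin{proof}
These sums are non zero and decrease with $i$, so for $i\geq i_0$ they are
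all equal to one space $T\neq0$. Let $A\in V_m$ and $B\in V_n$, with $m$
arbitrary and $n>i_0$. Then $[A,B]_-\in T$ by \eqref{r0}. Also
$[A,B]_+\in T$: for $m\geq1$ this is \eqref{r1}, and for $m=0$ it follows
from \eqref{r2}, which says that $n[A,B]_+-\sigma[A,B]_-\in V_{n-1}$.
Such matrices $B$ span $T$, so $VT\subset T$ and $TV\subset T$. By
Burnside's theorem $V$ and $I$ generate $M$. Hence $T$ is a two--sided
ideal, and $T=M$.
\end{proof}

\begin{lemma}\label{idem}
Suppose that $V_0$ contains an idempotent $e\neq0$. Then $Me\subset V_l$
for all $l\geq0$, and $V_l=M$ whenever $\sigma\notin\{l+1,l+2,\dots\}$.
\end{lemma}

\begin{proof}
Put $\bar e=I-e$, and let $B\in V_n$ with $n>l$. By \eqref{r2}, the map
$X\mapsto(j-\sigma)eX+(j+\sigma)Xe$ sends $V_j$ to $V_{j-1}$. On the Peirce
components $eMe$, $eM\bar e$, $\bar eMe$, $\bar eM\bar e$ it acts as the
scalars $2j$, $j-\sigma$, $j+\sigma$, $0$. Applying these maps to $B$ for
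$j=n,n-1,\dots,l+1$, we get
$$
\Big(\prod_{j=l+1}^n2j\Big)eBe
+\Big(\prod_{j=l+1}^n(j-\sigma)\Big)eB\bar e
+\Big(\prod_{j=l+1}^n(j+\sigma)\Big)\bar eBe\ \in\ V_l\,.
$$
The operator $[e,\,\cdot\,]_-$ preserves $V_l$ by \eqref{r0}, and it acts
on the three summands as the distinct scalars $0,1,-1$. So each summand
lies in $V_l$. The first and third coefficients are non zero, hence
$Be\in V_l$. Lemma \ref{tail} now gives $Me\subset V_l$.

If $\sigma\notin\{l+1,l+2,\dots\}$, the second coefficient is non zero too,
and we get $eM\subset V_l$ in the same way. Then for all $X,Y\in M$
$$
XeY=[Xe,eY]_-+eYXe\ \in\ [V_0,V_l]_-+V_l\ \subset\ V_l\,.
$$
These products span the two--sided ideal generated by $e$, which is $M$.
\end{proof}

\subsection{Non integral $\sigma$}

\begin{proposition}\label{generic}
If $\sigma\notin\Z$, then $V_n=M$ for all $n\geq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{idem} it is enough to find a non zero idempotent in $V_0$.
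By Lemma \ref{tail}, some $V_{d+1}$ with $d\geq1$ contains a matrix $A$ of
non zero trace. In particular $A$ is not nilpotent. By \eqref{r1} and
induction, $A^j\in V_{jd+1}$ for all $j\geq1$.

Apply \eqref{r3} to $A^j$ and $A^{j+2}$, with $m=jd+1$ and $n=m+2d$.
Dividing by the non zero number $p_m(\sigma)p_m(-\sigma)\,m!/n!$, we get
$$
\Big(\prod_{i=1}^{2d}(m+i-\sigma)-\prod_{i=1}^{2d}(m+i+\sigma)\Big)
A^{2j+2}\ \in\ V_0\,.
$$
The scalar factor is a polynomial in $m$ with leading term
$-4d\sigma\,m^{2d-1}$, so it is non zero for large $j$. Hence there is an
$r$ such that $V_0$ contains $h(A^2)$ for every polynomial $h(z)$ divisible
by $z^r$.

Write the minimal polynomial of $A^2$ as $z^sg(z)$ with $g(0)\neq0$. Here
$\deg g>0$, since $A^2$ is not nilpotent. Choose $h\equiv0$ modulo
$z^{r+s}$ and $h\equiv1$ modulo $g$. Then $h(A^2)$ is a non zero idempotent
in $V_0$.
\end{proof}

\subsection{Integral $\sigma$}

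An \emph{antiinvolution} of $M$ is a linear map $*$ with $A^{**}=A$ and
$(AB)^*=B^*A^*$. Given one, we put $M_\pm=\{A\in M\mid A^*=\pm A\}$.

\begin{proposition}\label{integer}
If $\sigma=S\in\Z_+$, then the sequence $\{V_n\}$ has one of the following
two forms.
\begin{itemize}
\item[\rm(I)] $V_n=J$ for $n<S$ and $V_n=M$ for $n\geq S$, where $J$ is a
left ideal of $M$.
\item[\rm(II)] $V_n=0$ for $n<S$ and $V_n=M_{\eps_n}$ for $n\geq S$, for
some antiinvolution of $M$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $S>0$, and let $m<S\leq n$. Then $p_n(-S)=0$, while
$p_m(-S)p_n(S)\neq0$, so \eqref{r3} gives $V_nV_m\subset V_0$. By Lemma
\ref{tail}, $MV_m\subset V_0$. Thus $V_0$ is a left ideal $Me$, with
$e^2=e$, and it contains $V_m$ for all $m<S$. If $e\neq0$, Lemma
\ref{idem} shows that the sequence has the form (I). So for every $S\geq0$
we may assume that $V_m=0$ for all $m<S$.

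For $b=\pm$, the sum of the $V_n$ with $n\geq i$ and $\eps_n=b$ does not
depend on $i$ once $i$ is large. Call it $T_b$. By Lemma \ref{tail},
$T_++T_-=M$. Using \eqref{r4} with $n$ large, we obtain
\begin{equation}\label{VT}
[V_m,T_b]_c\subset V_l\qquad
\text{whenever } m,l\geq S \text{ and } \eps_l=\eps_m\,bc\,.
\end{equation}
Taking $m$ and $l$ large as well, we obtain
\begin{equation}\label{TT}
[T_a,T_b]_c\subset T_{abc}\qquad(a,b,c=\pm)\,.
\end{equation}
It follows that $T_+\cap T_-$ is stable under commutators and
anticommutators with $T_++T_-=M$. So it is a two--sided ideal, and either
$T_+=T_-=M$ or $M=T_+\oplus T_-$. In the second case define $*$ to be
$\pm1$ on $T_\pm$. For $A\in T_a$ and $B\in T_b$, \eqref{TT} gives
$$
2(AB)^*=\big([A,B]_++[A,B]_-\big)^*=ab\,\big([A,B]_+-[A,B]_-\big)
=2B^*A^*\,,
$$
so $*$ is an antiinvolution and $T_\pm=M_\pm$.

In both cases $I\in T_+$. Then \eqref{VT} with $b=c=+$ shows that
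$V_m\subset V_l$ for any $m,l\geq S$ of the same parity. Therefore
$V_n=T_{\eps_n}$ for all $n\geq S$. The sequence has the form (I) with
$J=0$ in the first case, and the form (II) in the second.
\end{proof}

\subsection{The list of normalized subalgebras}

We now identify the spaces \eqref{R} attached to the sequences (I) and
(II), and check that they are subalgebras. Given $S\in\Z_+$ and an
antiinvolution $*$, define a $\C[\partial]$--linear involution $\theta$ of
$M[u,v]$ by
$$
(\theta P)(u,v)=(-1)^{S+1}P(-v,-u)^*\,.
$$

\begin{lemma}\label{exist}
Let $\sigma=S\in\Z_+$. For the sequences {\rm(I)} and {\rm(II)}, the space
\eqref{R} is respectively
$$
R_{S,J}=J[u,v]+v^SM[u,v]\,,\qquad
R_{*,S}=\{v^SP\mid P\in M[u,v],\ \theta P=P\}\,.
$$
Both are normalized subalgebras of $\gc_N$ of infinite rank, and both act
irreducibly on $\C[\partial]^N$.
\end{lemma}

\begin{proof}
The polynomial $G_n$ is homogeneous and congruent to $v^{n-S}$ modulo
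$\partial$. So the $G_n$, $n\geq S$, form a basis of $\C[u,v]$ over
$\C[\partial]$, just as the $Q_n$, $n\geq0$, do. This gives the formula for
$R_{S,J}$. The symmetry of $G_n$ gives $\theta(G_nA)=\eps_nG_nA^*$, and the
formula for $R_{*,S}$ follows. Both spaces have infinite rank, and they are
stable under $L_{(0)},L_{(1)},L_{(2)}$ by Lemma \ref{basis}(ii).

If $f,g\in R_{S,J}$, then the right--hand factors $g(u+\lambda,v)$ and
$f(v-\lambda,v)$ in \eqref{bracket} lie in $R_{S,J}[\lambda]$, which is a
left ideal of $M[u,v,\lambda]$. So $R_{S,J}$ is a subalgebra.

Next let $P$ and $P'$ be fixed by $\theta$, and put
$W=(u+\lambda)^SP(u,u+\lambda)P'(u+\lambda,v)$. Then
\begin{align*}
\theta W&=(-1)^{S+1}(\lambda-v)^S\,P'(\lambda-v,-u)^*\,P(-v,\lambda-v)^*\\
&=-(v-\lambda)^S\,P'(u,v-\lambda)\,P(v-\lambda,v)\,.
\end{align*}
By \eqref{bracket}, $[v^SP\,{}_\lambda\,v^SP']=v^S(W+\theta W)$. So
$R_{*,S}$ is a subalgebra.

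Finally, let $U\subset\C[\partial]^N$ be a non zero submodule for either
algebra. Take $0\neq w\in U$, of degree $d$ and with leading coefficient
$w_0\in\C^N$. For $A\in V_n$, the coefficient of $\lambda^{n+d}$ in
$(Q_nA)_\lambda w$ is $Q_n(0,1)Aw_0$ by \eqref{action}, and
$Q_n(0,1)=p_n(S)/\binom{2n}{n}\neq0$. Since $\sum_nV_n=M$, we get
$U\supset Mw_0=\C^N$. Hence $U=\C[\partial]^N$.
\end{proof}

For $0\leq k\leq N$ let $I_{k,N}$ be the diagonal matrix whose first $k$
diagonal entries are $1$ and whose other entries are $0$, and let
$\bar I_{k,N}=I-I_{k,N}$. We can now prove the classification.

\begin{theorem}[De Sole--Kac]\label{main}
{\bf (i)} Let $L$ be the Virasoro element \eqref{vir}. The
infinite--dimensional subalgebras
$\hat R=\bigoplus_{n\geq0}Q_nV_n$ of the reduced space $\hgc_N$ for which
$\sum_nV_n$ acts irreducibly on $\C^N$ are exactly the following.
\begin{enumerate}
\item If $\sigma\notin\Z$: the whole space $\hgc_N$.
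\item If $\sigma=\pm S$ with $S\in\Z_+$: the spaces
$$
\bigoplus_{0\leq n<S}Q_nJ\ \oplus\ \bigoplus_{n\geq S}Q_nM
\qquad\text{and}\qquad
\bigoplus_{n\geq S}Q_nM_{(-1)^{n+1}}\,,
$$
where $J$ is a left ideal of $M$ for $\sigma=S$ and a right ideal for
$\sigma=-S$, and $M_\pm$ are the eigenspaces of an antiinvolution of $M$.
\end{enumerate}
{\bf (ii)} The infinite rank subalgebras of $\gc_N$ that act irreducibly on
$\C[\partial]^N$ and are normalized with respect to some element
\eqref{vir} are exactly the algebras
$$
R_{S,k}=M[\partial,x]\,(I_{k,N}+x^S\bar I_{k,N})\,,
$$
their conjugates by constant invertible matrices, and the algebras
$$
R_{*,S}=\big\{x^S\big(P(\partial,x)+(-1)^{S+1}P(\partial,-\partial-x)^*\big)
\ \big|\ P\in M[\partial,x]\big\}\,.
$$
Here $S\in\Z_+$, $0\leq k\leq N$, and $*$ is an antiinvolution of $M$.
These algebras are normalized with respect to
$\big(x+\frac{1-S}{2}\partial\big)I$.
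\end{theorem}

\begin{proof}
(i) The subalgebras in question correspond to the admissible sequences.
For $\sigma\notin\Z$ the claim is Proposition \ref{generic}. For
$\sigma=S$, Proposition \ref{integer} shows that the list is complete, and
Lemma \ref{exist} shows that the sequences (I) and (II) satisfy
\eqref{closed}. They are admissible because they span $M$ and have
infinitely many non zero terms. The case $\sigma=-S$ follows from Remark
\ref{transpose}, since transposition exchanges left and right ideals and
carries the eigenspaces of an antiinvolution to those of another one.

(ii) We first match the notation. For $J=MI_{k,N}$ we have
$R_{S,J}=R_{S,k}$, and every left ideal is conjugate to one of these,
because every idempotent is conjugate to some $I_{k,N}$. The substitution
$x\mapsto-\partial-x$ is $(u,v)\mapsto(-v,-u)$, and the fixed points of
$\theta$ are the elements $P+\theta P$, so the two descriptions of
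$R_{*,S}$ agree. Thus the list consists of the algebras of Lemma
\ref{exist}, which have all the required properties.

Conversely, let $R$ be an irreducible normalized subalgebra of infinite
rank. By Lemma \ref{basis} it has the form \eqref{R}, with infinitely many
$V_n\neq0$, and \eqref{closed} holds. If a subspace $U_0\subset\C^N$ is
stable under $V$, then $\C[\partial]U_0$ is an $R$--submodule by
\eqref{action}. So $V$ acts irreducibly, the sequence is admissible, and
(i) applies.

If $\sigma\notin\Z$, then $R=\gc_N=R_{0,N}$. If $\sigma=S\in\Z_+$, then $R$
is one of the algebras of Lemma \ref{exist}. It remains to consider
$\sigma=-S<0$. In this case $V_n=J$ for $n<S$, where $J$ is a right ideal,
possibly zero. By Lemma \ref{factor} and Remark \ref{transpose}, $Q_n$ is
divisible by $u$ for $n\geq S$. Hence $R\subset J[u,v]+uM[u,v]$, and
\eqref{action} shows that $J\C^N+\partial\,\C[\partial]^N$ is a non zero
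$R$--submodule. Irreducibility forces $J\C^N=\C^N$. Since $J=eM$ for an
idempotent $e$, this means that $J=M$, and (i) gives $R=\gc_N$.
\end{proof}

\begin{thebibliography}{DAK}

\bibitem[BKL]{BKL} C.~Boyallian, V.~G.~Kac and J.~I.~Liberati,
\emph{On the classification of subalgebras of $\operatorname{Cend}_N$ and
$\gc_N$}, J. Algebra {\bf 260} (2003), 32--63; arXiv:math-ph/0203022.

\bibitem[DAK]{DAK} A.~D'Andrea and V.~G.~Kac,
\emph{Structure theory of finite conformal algebras},
Selecta Math. (N.S.) {\bf 4} (1998), 377--418.

\bibitem[DSK]{DSK} A.~De Sole and V.~G.~Kac,
\emph{Subalgebras of $\gc_N$ and Jacobi polynomials},
Canad. Math. Bull. {\bf 45} (2002), 567--605; arXiv:math-ph/0112028.

\bibitem[K]{K} V.~G.~Kac,
\emph{Vertex algebras for beginners}, 2nd ed.,
University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem[Ko]{Ko} P.~S.~Kolesnikov,
\emph{Associative conformal algebras with finite faithful representation},
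Adv. Math. {\bf 202} (2006), 602--637; arXiv:math/0402330.

\bibitem[Sz]{Sz} G.~Szeg\H{o},
\emph{Orthogonal polynomials}, 4th ed.,
Colloquium Publications 23, Amer. Math. Soc., 1975.

\bibitem[Y]{Y} G.~Yamamoto,
\emph{Algebraic structures on quasi-primary states in superconformal
algebras}, J. Math. Soc. Japan {\bf 57} (2005), 309--332.

\end{thebibliography}

\end{document}
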